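\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{The critical dimension of the varying index coefficient quantile regression model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varying index coefficient models describe nonlinear interactions through unknown functions of linear indices. For the quantile version, Li and Lv proved asymptotic normality when each index has $p=o(n^{1/3})$ loading parameters. We find the exact limit on $p$, without sparsity and for an unknown sub-Gaussian design. Suppose that the index functions have $r$ derivatives, the projection of the loading score on the nonparametric part has $\mu$ derivatives, and the conditional error density has $\nu$ derivatives. Put $s=\min(r+\mu,\nu+1)$, or $s=r+\mu$ when the errors are independent of the covariates. For $p\le n^{1-\epsilon}$, the minimax rate for a linear contrast of the loadings is $n^{-1/2}+\{p/(n\log n)\}^{s/2}$. The usual normal limit is attainable if and only if $p=o(n^{1-1/s}\log n)$. A single estimator, which needs only an upper bound on $r$, attains these rates for all three orders of smoothness. The barrier set by $r+\mu$ remains even when the index functions and a Gaussian error law are known.
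\end{abstract}

\section{Introduction}

Index models keep nonparametric regression tractable by letting many covariates act through a few linear combinations. The varying index coefficient model (VICM) of \cite{MS15} gives each regression coefficient its own index. At a fixed quantile level $\tau\in(0,1)$ it reads
\begin{equation}\label{model}
Q_\tau(Y\mid X,Z)=\sum_{l=1}^d m_l(Z^T\beta_l)X_l ,
\end{equation}
where $X\in\mathbb R^d$ has $X_1\equiv1$, $Z\in\mathbb R^p$, the functions $m_l$ are unknown, and the loadings $\beta_l$ are unit vectors with $\beta_{l1}>0$. The single-index model is the case $d=1$. We keep $d$ fixed and let $p$ grow with the sample size $n$.

Li and Lv \cite{LL18} estimated (\ref{model}) by splines and smoothed estimating equations. Their Theorem 2.1 gives the rate $\sqrt{p/n}$ and asymptotic normality of linear contrasts when $p^3/n\to0$. The journal version is \cite{LL22}; our references to numbered statements are to \cite{LL18}.

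Several neighbouring problems have been studied. For single-index quantile regression, \cite{MH16} treated fixed dimension and \cite{ZLY20} treated sparse loadings in very high dimension. Results for high-dimensional index models have also been obtained from a known design density \cite{NYWK19}, or from elliptical or Gaussian covariates \cite{EBR21,SUI24}. In linear quantile regression, \cite{HS00} obtained normality under $p^3=o(n)$ up to logarithms, and \cite{HPTZ23} reached $p^{8/3}=o(n)$ with a second-order smoothing kernel. For smooth parametric estimating equations, the jackknife permits $p$ nearly as large as $n^{2/3}$ \cite{LSMDW24}. For a known functional of smoothness $s$ in a Gaussian shift model, the worst-case critical dimension is $n^{1-1/s}$ \cite{KZ21}. We know of no published determination of the critical dimension for (\ref{model}).

In this paper we determine it, including its logarithmic factor. The answer depends on three orders of smoothness: $r$ for the functions $m_l$, $\mu$ for a projection that describes the design, and $\nu$ for the error density. The smoothness assumed in \cite{LL18} corresponds to $r\ge2$ and $\mu=\nu=1$. Some cases are listed below.
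\begin{center}
\begin{tabular}{lll}\hline
Errors & Smoothness & Normal limit attainable if and only if\\\hline
may depend on $(X,Z)$ & $\mu=\nu=1$ & $p=o(n^{1/2}\log n)$\\
independent of $(X,Z)$ & $\mu=\nu=1$ & $p=o(n^{r/(r+1)}\log n)$\\
independent of $(X,Z)$ & $\mu=r-1,\ \nu=1$ & $p=o(n^{1-1/(2r-1)}\log n)$\\\hline
\end{tabular}
\end{center}
Thus, with independent errors, two derivatives already allow $p$ to exceed $n^{2/3}$. The smoothness of the design adds to that of the index functions, and the exponent tends to one as $r$ grows. We also obtain the minimax rate above the threshold, and we extend the rate $\sqrt{p/n}$ to all $p\le n^{1-\epsilon}$. These results concern a new estimator, and they require sub-Gaussian covariates. The Appendix compares our conditions with those of \cite{LL18}.

We use several known ideas. Bias removal by Taylor expansion with independent estimates comes from \cite{KL23}, and is related to higher-order influence functions \cite{RLMTV17}. Kernel smoothing of the quantile score follows \cite{H98}, the polynomial-trigonometric basis is from \cite{ES90}, and the exchange of subsamples is as in \cite{S86}. Our lower bound couples two nuisance perturbations as in \cite{RTLV09}, and hides an oscillation along an unknown direction as in \cite{DKS17,SZB21}. The main new step in the upper bound is to resolve the index functions on a scale finer than the error of any estimate of the index itself. The lower bound shows that this scale cannot be refined further.

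Section 2 constructs the estimator and gives its properties. Section 3 shows that they are optimal, and Section 4 concludes. The conditions and all proofs are in the Appendix.

\section{Bias-corrected Estimation of the Loadings in VICM}

\subsection{Estimation procedures}

We observe $n$ independent copies of $O=(Y,W)$, where $W=(X,Z)$. As in \cite{LL18}, we parametrize by $b=(b_1^T,\dots,b_d^T)^T\in\mathbb R^{d(p-1)}$, with $\beta_l(b)=(\sqrt{1-b_l^Tb_l},b_l^T)^T$ and Jacobian $\mathsf J_l(b)=\partial\beta_l/\partial b_l$. The true value is $b^0$. Put $u_l(b)=Z^T\beta_l(b)$, and assume that the true indices $U_l=u_l(b^0)$ lie in $[0,1]$. For a vector of functions $w=(w_1,\dots,w_d)$, let
\[
g(b,w)=\sum_{l=1}^d w_l\{u_l(b)\}X_l,\qquad
G(b,w)=\frac{\partial g}{\partial b}=\bigl(\dot w_l\{u_l(b)\}X_l\mathsf J_l(b)^TZ\bigr)_{l=1}^d .
\]
We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the norm of $L^2[0,1]^d$, and $\|\cdot\|_2$ for the norm of $L^2(P)$. Throughout, $3\le p\le n^{1-\epsilon_0}$, where $0<\epsilon_0<1/(2\bar r)$ is arbitrary and $\bar r$ is an upper bound on $r$. Set
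\[
\bar p=\max(p,n^{1/2}),\qquad \delta=(\bar p\log n/n)^{1/2},\qquad q=\lceil\log n\rceil .
\]

Let $\V_J$ be spanned by the polynomials of degree at most $\bar r$ and the trigonometric polynomials of period one and degree at most $J$. Using an orthonormal basis, identify $w\in\V_J^d$ with its coefficient vector and write $g(b,w)=D_J(b)^Tw$. Let $\psi_\tau(u)=\tau-1\{u\le0\}$. Its smoothed version is $\psi_h(u)=\tau-1+\int_{-\infty}^{u/h}K(x)\,dx$, where the Fourier transform of $K$ is real, even, smooth, supported in $[-1,1]$, and equal to one near zero.

A \emph{rule} is a procedure that turns $k$ new observations into an estimate of $b^0$, and whose mean $\bar b$, given all earlier data, does not depend on $k$. A rule and a centre $b^\circ$ define the following operation on $k$ new observations. Keep $k'=\lfloor k/2\rfloor$ of them as $O_1,\dots,O_{k'}$. From the others form $2q$ groups of size $\lfloor k/(4q)\rfloor$, and apply the rule to each group to get $\hat b_1,\dots,\hat b_{2q}$. For a smooth function $F(O,b)$, put
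\begin{equation}\label{taylor}
\T[F]=\frac1{k'}\sum_{i=1}^{k'}\sum_{j=0}^q\frac1{(2q)_j}\sum_{\substack{S\subset\{1,\dots,2q\}\\|S|=j}}
\nabla_b^jF(O_i,b^\circ)\bigl[(\hat b_a-b^\circ)_{a\in S}\bigr],
\end{equation}
where $(2q)_j=(2q)!/(2q-j)!$. This estimates $EF(O,\bar b)$ without bias, up to a Taylor remainder.

The procedure uses a large constant $C_1$, a large integer $T$, a small constant $\kappa$ and a large constant $\Lambda$, chosen in this order. They depend only on $d,\tau,\bar r,\epsilon_0$ and the constant $C_0$ of the conditions. Divide the sample into $B=(T+1)^2+4$ blocks of equal even size, discarding fewer than $2B$ observations.

\emph{Step 0.} Let $b^*$ be the rough initial value in condition (C6). On the first block, minimize the sum of the check losses $u\psi_\tau(u)$ at $u=Y_i-g(b,w)$. Here $b$ ranges over a minimal $n^{-1}$-net of the ball $|b-b^*|\le c_0$. Each $w_l$ ranges over a minimal uniform $n^{-2/3}$-net of the functions supported in $[-1,2]$ whose derivatives of order at most two are bounded by $C_1$. Call the result $(\tilde b,\tilde m)$, and put $\tilde g=g(\tilde b,\tilde m)$.

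\emph{Step 1.} Let $J_0=\lceil\delta^{-1/2}\rceil$ and
\[
V(b,w)=\bigl(G(b,w)^T,D_{J_0}(b)^T\bigr)^T,\qquad \tilde f=(2\delta^{1/2})^{-1}1\{|Y-\tilde g|\le\delta^{1/2}\}.
\]
Let $\hat H$ be the average of $\tilde fV(\tilde b,\tilde m)V(\tilde b,\tilde m)^T$ over the second block. Let $A$ consist of the first $d(p-1)$ rows of $\hat H^{-1}$, and put $\phi(b,w)=AV(b,w)$. Rule $0$ returns $\tilde b$ plus the sample average of $\phi(\tilde b,\tilde m)\psi_\tau(Y-\tilde g)$.

\emph{Step 2.} Perform rounds $t=1,\dots,T+1$. If $t\le T$, take $\rho=n^\kappa\delta$ and $b^\circ=\tilde b$. If $t=T+1$, take $\rho=\Lambda\delta$ and let $b^\circ$ be the value of rule $T$ on a new block. Set
\[
N=\kappa\log n/\rho,\qquad h=1/N,\qquad J=\lfloor\min(N,n^{1/6}\log n)\rfloor .
\]
Let $\mathrm{pr}$ be the $L^2$ projection onto the convex set $\mathcal C$ of $w\in\V_J^d$ with Sobolev $H^2[0,1]$ norm at most $C_1$. With $\T$ built from rule $t-1$, do the following.
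\begin{itemize}
\item[(a)] On a new block compute $\hat\Omega=\T[\tilde fD_J(b)D_J(b)^T]$.
\item[(b)] Start from $w=\mathrm{pr}(\tilde m)$. Repeat $T$ times, each time on a new block,
\[
w\leftarrow\mathrm{pr}\bigl(w+\hat\Omega^{-1}\T[D_J(b)\psi_h\{Y-g(b,w)\}]\bigr).
\]
\item[(c)] With this $w$ fixed, define rule $t$ as $\T[\,b+\phi(b,w)\psi_h\{Y-g(b,w)\}]$.
\end{itemize}

\emph{Step 3.} Apply rule $T+1$ to the last block. Repeat the whole construction for each cyclic shift of the $2B$ half-blocks, and let $\hat b$ be the average of the results. If any quantity above is undefined, set $\hat b=b^*$.

\begin{remark}
Step 2(c) is a scoring iteration applied to the \emph{mean} of a rule. An estimated index has error of order $\sqrt{p/n}$, but this mean is far more accurate. For $p\ge n^{1/2}$, the last round works on the scale $1/N\asymp\{p/(n\log n)\}^{1/2}$. At this scale (\ref{taylor}) inflates variances by a small power of $n$, which is harmless because it affects only terms that are already polynomially small.
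\end{remark}

\subsection{Theoretical properties}

Let $\varepsilon=Y-g(b^0,m)$, let $f=f(0\mid W)$ be its conditional density at zero, and put $G=G(b^0,m)$. Let $\Pi$ be the orthogonal projection onto $\mathcal M=\{g(b^0,w):\|w\|<\infty\}$ for the inner product $\langle\zeta,\zeta'\rangle=E(f\zeta\zeta')$. Define
\[
\tilde G=G-\Pi G,\qquad \mathbb H=E(f\tilde G\tilde G^T),\qquad \mathbb M=E(\tilde G\tilde G^T),\qquad
\xi=\mathbb H^{-1}\tilde G\psi_\tau(\varepsilon).
\]
Fix integers $2\le r\le\bar r$, $1\le\mu\le r-1$ and $\nu\ge1$. They count the derivatives of $m_l$, of the component functions of $\Pi G$, and of $f(\cdot\mid W)$. The restriction on $\mu$ reflects the factor $\dot m_l$ in $G$. We let $\mathcal P$ denote either of two classes:
\begin{itemize}
\item all laws satisfying (C1)--(C6) in the Appendix, in which case $s=\min(r+\mu,\nu+1)$;
\item those laws for which, in addition, $\varepsilon$ is independent of $W$, in which case $s=r+\mu$.
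\end{itemize}

\begin{theorem}\label{upper}
For every sequence of laws in $\mathcal P$ and every sequence of unit vectors $e_n$, the following statements hold.

\noindent (i) $|\hat b-b^0|=O_p(\sqrt{p/n})$.

\noindent (ii) With probability tending to one,
\[
\Bigl|e_n^T\Bigl(\hat b-b^0-\frac1n\sum_{i=1}^n\xi_i\Bigr)\Bigr|
\le C\Bigl\{\Bigl(\frac p{n\log n}\Bigr)^{s/2}+\frac1{\sqrt n\log n}\Bigr\},
\]
where $C$ depends only on the class.

\noindent (iii) If $p=o(n^{1-1/s}\log n)$, then
$\sqrt n\,e_n^T\mathbb M^{-1/2}\mathbb H(\hat b-b^0)\overset d\to N\{0,\tau(1-\tau)\}$.
\end{theorem}

\begin{remark}
The estimator does not use $r,\mu,\nu$, or any knowledge of whether the errors are independent of $W$. By Lemma \ref{pilot}, the variance of $e_n^T\xi$ is consistently estimated by $\tau(1-\tau)$ times the average of $\{e_n^T\phi(\tilde b,\tilde m)\}^2$ over any block after the second. Hence (iii) gives confidence intervals.
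\end{remark}

\begin{remark}
In \cite{LL18} the place of $\tilde G$ is taken by $(\dot m_lX_l\mathsf J_l^T(Z-\Pi Z))_{l=1}^d$. The two agree when $d=1$. They can differ when $d\ge2$, since $\Pi$ does not commute with multiplication by $X_l$. For example, let $d=2$, let $f$ be constant, let $X_2$ be uniform on $[-1,1]$ and independent of the indices, and let $Z_k$ be $X_2$ plus independent centred noise. Then $\Pi(X_2Z_k)=1/3$, whereas $X_2\Pi Z_k=X_2^2$. We therefore project the whole product $G$, both in the covariance and in the smoothness condition.
\end{remark}

\section{Optimality for High-dimensional Loading Parameters}

We now show that no other estimator can improve on Theorem \ref{upper}. It suffices to consider the single loading $\beta_{12}$.

\begin{theorem}\label{lower}
Let $b^*=0$, and let $C_0$ be sufficiently large.

\noindent (i) For some $c>0$, with the infimum taken over all estimators,
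\[
\liminf_{n\to\infty}\ \inf_{\check\beta}\ \sup_{P\in\mathcal P}
P\Bigl[|\check\beta-\beta_{12}|\ge c\Bigl\{n^{-1/2}+\Bigl(\frac p{n\log n}\Bigr)^{s/2}\Bigr\}\Bigr]\ge\frac13 .
\]
(ii) Unless $p=o(n^{1-1/s}\log n)$, no estimator has the limit in Theorem \ref{upper}(iii) along every sequence in $\mathcal P$.

When $s=r+\mu$, both statements hold on a subclass in which the functions $m_l$ are known and the errors have a known normal law.
\end{theorem}

\begin{remark}
Statement (ii) also holds for $p>n^{1-\epsilon_0}$, because the additional loadings can be set to zero in the proof. The last assertion identifies the source of the barrier $r+\mu$. A small oscillation in the design can align with an oscillation in $m_l$ along an index that the data cannot locate accurately enough.
\end{remark}

\section{Concluding remarks}

We have found the minimax rate for contrasts of the loadings in the quantile VICM, and the exact dimension at which normal inference ends. Our estimator is a theoretical construction. It uses a finite search and many subsamples, and we make no claim about its computing cost or small-sample accuracy. Nor do we claim that the spline estimator of \cite{LL18} reaches the same threshold. The exact rate remains open for $p=n^{1-o(1)}$ and for projections that are not Lipschitz.

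\appendix
\section{Regularity conditions and proofs of lemmas and theorems}

The following conditions involve a constant $C_0$ that does not depend on $n$. The highest derivative in each condition is understood in the weak sense. Write $U=(U_1,\dots,U_d)$.
\begin{itemize}
\item[(C1)] $|X|\le C_0$ and $\beta_{l1}(b^0)\ge1/C_0$. Each $U_l$ lies in $[0,1]$ and has a density bounded by $C_0$.
\item[(C2)] The derivatives of $m_l$ of orders $0,\dots,r$ are bounded by $C_0$. For each unit vector $v$ we have $\Pi(v^TG)=g(b^0,\pi)$, where the derivatives of each $\pi_l$ of orders $0,\dots,\mu$ are bounded by $C_0$.
\item[(C3)] $\|g(b^0,w)+v^TG\|_2^2\ge(\|w\|^2+|v|^2)/C_0$ for all $w$ and $v$.
\item[(C4)] $E[\exp\{(v^TZ)^2/C_0\}\mid U]\le2$ for each unit vector $v$.
\item[(C5)] $f\ge1/C_0$. On $[-1/C_0,1/C_0]$, the derivatives of $f(\cdot\mid W)$ of orders $0,\dots,\nu$ are bounded by $C_0$.
\item[(C6)] A value $b^*$ with $|b^*-b^0|\le c_0$ is given, where $c_0>0$ is a small constant depending on $d,\tau,\bar r,C_0$.
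\end{itemize}
Conditions (C2) and (C3) are versions, uniform over directions, of the smoothness and nonsingularity assumptions of \cite{LL18}. Condition (C4) replaces their bound $|Z|=O(\sqrt p)$, and neither implies the other. Condition (C6) localizes the problem; the proof in \cite{LL18} is also local, since it produces a root near $b^0$. Any consistent estimator from independent data can serve as $b^*$. We do not need a Lipschitz density for the indices.

\paragraph{Conventions.}
We write $a\lesssim a'$ for $a\le Ca'$, and $a\prec a'$ or $a=O_\prec(a')$ for $|a|\le n^{C\kappa}a'$. Inequalities are asserted for large $n$. The constants $C,c>0$ do not depend on $\kappa$ or $\Lambda$. Since $n^{-1/4}\le\delta\le n^{-\epsilon_0/3}$, a bound $a\prec\delta^\alpha a'$ with fixed $\alpha>0$ gives $|a|\le n^{-c}a'$ once $\kappa$ is small. Exponents in the factors $n^{-c}$ do not depend on $T$. The abbreviation w.h.p.\ means with probability tending to one, uniformly over $\mathcal P$. Expectations are conditional on the blocks already used.

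For a real or complex vector $a$, let
\[
\|a\|_Z=|a|+\sum_l|Z^T\mathsf J_l(b^0)a_l| .
\]
By (C4), $\|a\|_Z/|a|$ is sub-Gaussian given $U$. In particular,
\begin{equation}\label{cond}
E\{\zeta(U)^2\|a\|_Z^2\}\lesssim|a|^2E\zeta(U)^2 .
\end{equation}
Put $\phi^0=\mathbb H^{-1}\tilde G$. For unit $e$, the variable $e^T\phi^0$ is also sub-Gaussian given $U$. The eigenvalues of $\mathbb H$ and $\mathbb M$ lie in $[c,C]$. Moreover $E(f\phi^0G^T)=I$, and $\phi^0$ is orthogonal to $\mathcal M$. We use the interpolation inequalities
\begin{equation}\label{interp}
\|w\|_\infty^2\lesssim\|w\|^2+\|w\|\|\dot w\|;\qquad
\|\dot w\|\lesssim\|w\|^{1/2},\quad\|w\|_\infty\lesssim\|w\|^{3/4}\quad\text{if }\|w\|_{H^2}\lesssim1 .
\end{equation}

\begin{lemma}\label{sieve}
(i) There is a constant $C_2$ with $\|\dot w\|\le C_2J\|w\|$ for $w\in\V_J$.

\noindent (ii) For $w\in\V_J$, put $w^\#=\sum_{j\ge0}(2C_2J)^{-j}|w^{(j)}|$ on $[0,1]$. Then $\|w^\#\|\le2\|w\|$ and $\|w^\#\|_\infty\lesssim\sqrt J\|w\|$. For complex $z$,
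\[
|w(u+z)-w(u)|\le\{e^{2C_2J|z|}-1\}w^\#(u).
\]
(iii) If $m$ has $k\le\bar r$ bounded derivatives, some $w\in\V_J$ satisfies $\|(m-w)^{(j)}\|\lesssim J^{j-k}$ for $0\le j\le k$.
\end{lemma}

\begin{proof}
For $|k|>J$, the $k$th Fourier coefficient of $w$ has the form $\hat w_k=\sum_{j=1}^{\bar r}\alpha_j(J/k)^j$. The matrices with entries $J^{-1}\sum_{|k|>J}(J/k)^{j+j'}$ are positive definite and have a positive definite limit. Thus $J|\alpha|^2\lesssim\|w\|^2$. The coefficients of $\dot w$ are $w(1)-w(0)+2\pi ik\hat w_k$. They tend to zero, so $w(1)-w(0)=-2\pi iJ\alpha_1$. Summing their squares separately over $|k|\le J$ and $|k|>J$ gives $\|\dot w\|^2\lesssim J^2\|w\|^2+J^3|\alpha|^2$. This proves (i).

Since $\V_J$ is closed under differentiation, (ii) follows from (i), (\ref{interp}) and the Taylor series of $w$. For (iii), subtract a polynomial of degree $k$ so that the derivatives of order below $k$ agree at $0$ and $1$, and truncate the Fourier series of the difference.
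\end{proof}

For $v\in\V_J^d$ we write $v^\#=\sum_lv_l^\#(U_l)$. Let $\Pi_J$ be the projection onto $\{g(b^0,w):w\in\V_J^d\}$. By (C2) and Lemma \ref{sieve}(iii),
\begin{equation}\label{proj}
\|(\Pi-\Pi_J)v^TG\|_2\lesssim J^{-\mu}|v| .
\end{equation}

\paragraph{Truncation.}
Define
\[
\G_0=\{|Z|^2\le C\bar p,\ |Z_1|\le\log n,\ \|\tilde b-b^0\|_Z\le\delta\log n\}.
\]
In a round whose input rule has mean $\bar b$, define
\[
\G=\G_0\cap\{\|b^\circ-b^0\|_Z\le\kappa\rho,\ \|\bar b-b^0\|_Z\le\kappa\rho\}.
\]
We analyse an idealized procedure in which each summand is multiplied by the indicator that its own $Z_i$ lies in $\G_0$ (Step 1) or $\G$ (Step 2). The term $b$ in Step 2(c) is not truncated. We shall check that the complements of these sets have probability at most $n^{-10}$. The two procedures then coincide w.h.p. Pointwise bounds, and norms of truncated quantities, are understood on these sets. Removing an indicator from any of the expectations below changes it by $O(n^{-4})$.

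On $\G_0$, for complex $b=b^0+a$ with $x=\|a\|_Z\prec\delta$,
\begin{equation}\label{index}
|u_l(b)-U_l-Z^T\mathsf J_l(b^0)a_l|\lesssim x^2\log n,\qquad |u_l(b)-U_l|\le2x .
\end{equation}

\begin{lemma}\label{pilot}
W.h.p., $|\tilde b-b^0|+\|\tilde m-m\|\lesssim\delta$, $P(\G_0^c)\le n^{-20}$, $|A|\lesssim1$, and $E(\tilde f\mid W)=f+O(\delta^{1/2})$ on $\G_0$. For all unit vectors $e$,
\begin{equation}\label{phi}
\|e^T\{\phi(b^0,m)-\phi^0\}\|_2+\|e^T\{\phi(\tilde b,\tilde m)-\phi^0\}\|_2\prec\delta^{1/2}.
\end{equation}
Rule $0$ has $|\bar b-b^0|\prec\delta^{3/2}$ and covariance at most $(C/k)I$ at sample size $k$.
\end{lemma}

\begin{proof}
Write $g^0=g(b^0,m)$. A bounded set in $C^2$ of an interval has uniform $\epsilon$-entropy $O(\epsilon^{-1/2})$ \cite[Theorem 2.7.1]{VW96}. Hence the logarithm of the number of candidates in Step 0 is $O(\bar p\log n)$. One candidate is within $O(n^{-2/3})$ of $g^0$ in $L^2(P)$. All candidates are bounded. By (C5), the excess check risk of a candidate $g$ is comparable to $\|g-g^0\|_2^2$, which also bounds the variance of the excess loss. Bernstein's inequality and a union bound give $\|\tilde g-g^0\|_2\lesssim\delta$ w.h.p.

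Let $a=\tilde b-b^0$ and $\sigma=|a|+\|\tilde m-m\|$. Taylor's formula, (\ref{cond}) and (\ref{interp}) give
\begin{equation}\label{lin}
\tilde g-g^0=g(b^0,\tilde m-m)+G^Ta+R,\qquad \|R\|_2\lesssim|a|^2+|a|\sigma^{1/2}\lesssim|a|^{1/2}\sigma .
\end{equation}
Since $|a|\le2c_0$ is small, (C3) yields $\sigma\lesssim\delta$. The bound on $P(\G_0^c)$ follows from (C4). On $\G_0$ we have $|\tilde g-g^0|\prec\delta^{3/4}$ by (\ref{interp}), which gives the claim about $\tilde f$.

Put $V^0=V(b^0,m)$ and $H=E(fV^0V^{0T})$. The eigenvalues of $H$ lie in $[c,C]$. By (\ref{interp}), (\ref{index}) and Lemma \ref{sieve}(ii), for unit $v$,
\[
\|v^T\{V(\tilde b,\tilde m)-V^0\}\|_2\prec\delta^{1/2}+J_0\delta\prec\delta^{1/2}.
\]
So $|E\hat H-H|\prec\delta^{1/2}$. The summands of $\hat H$ are positive semidefinite, with norm at most $L_0=C\bar p\delta^{-1/2}$ and bounded mean. For such summands, the matrix Bernstein inequality \cite{T12} gives a deviation of order $(L_0\log n/n)^{1/2}+L_0\log n/n\lesssim\delta^{3/4}$ w.h.p. Thus $|\hat H-H|\prec\delta^{1/2}$. By block inversion, the first $d(p-1)$ entries of $H^{-1}V^0$ are given by the formula for $\phi^0$ with $\Pi_{J_0}$ in place of $\Pi$. Now (\ref{proj}) proves (\ref{phi}).

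Finally, with $t=g^0-\tilde g$ we have $E\{\psi_\tau(Y-\tilde g)\mid W\}=ft+O(t^2)$ and $\|t^2\|_2\prec\delta^{7/4}$. By (\ref{lin}), $E(f\phi^0t)=-a+O(\delta^{3/2})$. Together with (\ref{phi}), this gives the claims about rule $0$.
\end{proof}

Now fix a round and put $\Delta=N^{-s}+n^{-1/2}/\log n$. Our choices give
\begin{equation}\label{sizes}
\begin{gathered}
\rho,h\prec\delta,\qquad J_0\le J\prec\min(\delta^{-1},n^{1/6}),\qquad J\rho\le\kappa\log n,\\
J^{-r}\prec\delta^{4/3},\qquad J^{1-2r}\le J^{-r-\mu}\lesssim\Delta,\qquad n^{-1/2}\prec\Delta\prec\delta^2 .
\end{gathered}
\end{equation}
Every sample size $k$ that occurs is at least $n/(\log n)^{T+2}$. In the last round, $\T$ is applied only to whole blocks. Let $\mathcal B=\{b\in\mathbb C^{d(p-1)}:\|b-b^0\|_Z\le\rho\}$.

\begin{lemma}\label{device}
Suppose that the input rule has mean $\bar b$ and covariance at most $(C/k)I$ at each size $k$. Let the scalar function $F(O,b)$ vanish off $\G$, be holomorphic in $b$ on $\mathcal B$, and be bounded there by $M(O)$. Suppose that $\bar F=E(F\mid W)$ satisfies $|\bar F(b)-\bar F(b^0)|\le\|b-b^0\|_ZL(W)$ on $\mathcal B$. Then $E\T[F]$ does not depend on $k$, and
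\[
|E\T[F]-EF(O,b^0)|\le E(\|\bar b-b^0\|_ZL)+n^{-10}\|M\|_2,\qquad
\Var\T[F]\prec\frac{\|M\|_2^2+\|L\|_2^2}n .
\]
\end{lemma}

\begin{proof}
Let $Q(O,\cdot)$ be the Taylor polynomial of degree $q$ of $F$ at $b^\circ$. Then $E\T[F]=EQ(O,\bar b)$. The function $z\mapsto F\{O,b^\circ+z(\bar b-b^\circ)\}$ is holomorphic and bounded by $M$ for $|z|\le1/(4\kappa)$. Hence
\[
|Q(O,\bar b)-F(O,\bar b)|\le2M(4\kappa)^{q+1}\le n^{-10}M .
\]
This proves the claims about the mean.

Put $\omega=2q/\rho$. For $j\le q$, Cauchy's formula on a polydisc with radii $\rho/(2j\|a_i\|_Z)$ gives $|\nabla^jF(O,b^\circ)[a_1,\dots,a_j]|\le M\omega^j\prod_i\|a_i\|_Z$. Since $\omega\|\bar b-b^\circ\|_Z\le4q\kappa$,
\begin{equation}\label{cauchy}
|\nabla^jQ(O,\bar b)[a_1,\dots,a_j]|\le Me^{4q\kappa}\omega^j\prod_i\|a_i\|_Z .
\end{equation}
Let $\zeta_a=\hat b_a-\bar b$. Re-expanded about $\bar b$, the summand of (\ref{taylor}) belonging to $O$ is
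\[
\hat F(O)=\sum_{j=0}^q\frac1{(2q)_j}\sum_{|S|=j}\nabla^jQ(O,\bar b)[(\zeta_a)_{a\in S}] .
\]
Given $O$, its terms are orthogonal. Also $E(\|\zeta_a\|_Z^2\mid Z)\lesssim q\bar p/k$ on $\G$, and $(2q)_j\ge q^j$. Therefore
\[
E\{\hat F(O)^2\mid O\}\le M^2e^{8q\kappa}\exp(C\omega^2\bar p/k)\prec M^2 .
\]
The last step uses $\omega^2\bar p/k\lesssim(n/k)(\delta/\rho)^2\log n$. This quantity tends to zero in the first $T$ rounds, and is at most $\kappa\log n$ in the last round when $\Lambda$ is large. So the expected variance of $\T[F]$ given the $\zeta_a$ is $O_\prec(\|M\|_2^2/n)$.

It remains to bound the variance of $E_O\hat F(O)$. In its terms with $j\ge1$, we may replace $F$ by $\bar F(b)-\bar F(b^0)$, and so replace $M$ by $\rho L$ in (\ref{cauchy}). Fix all but one of the $\zeta_a$ in such a term. What remains is a linear form in a vector with covariance at most $(Cq/k)I$. We bound the norm of this form by the Cauchy--Schwarz inequality, using $E\|a\|_Z^2\lesssim|a|^2$. Orthogonality then gives
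\[
\Var\{E_O\hat F(O)\}\lesssim\frac qk\,\rho^2e^{8q\kappa}\|L\|_2^2
\sum_{j\ge1}\frac{\omega^{2j}(Cq\bar p/k)^{j-1}}{j!\,q^j}\prec\frac{\|L\|_2^2}n . \qedhere
\]
\end{proof}

\begin{lemma}\label{round}
Suppose that the input rule is as in Lemma \ref{device}, that $\eta=|\bar b-b^0|\le\delta^{5/4}$, and that $P(\G^c)\le n^{-10}$. Then w.h.p.\ the new rule has the form
\begin{equation}\label{newrule}
\bar b^++\frac1{k'}\sum_{i=1}^{k'}\xi_i1_\G(Z_i)+R,\qquad ER=0,\quad|\Cov R|\le n^{-1-c},
\end{equation}
and its mean satisfies
\begin{equation}\label{contract}
|\bar b^+-b^0|\le n^{-c}\eta+O_\prec(\Delta).
\end{equation}
If also $\eta\prec\Delta$, then w.h.p.\ $|\bar b^+-b^0|\lesssim\Delta+\sqrt{p/n}$, and for each given unit vector $e$, w.h.p.\ $|e^T(\bar b^+-b^0)|\lesssim\Delta$.
\end{lemma}

\begin{proof}
\emph{The smoothed score.} The kernel $K$ is entire, integrates to one, and has vanishing higher moments. For every $j$ it satisfies $|K(x+iy)|\le C_je^{|y|}(1+|x|)^{-j}$. Let $\bar\psi(t)=E\{\psi_h(\varepsilon+t)\mid W\}$. Consider complex $t$ with $|t|\prec\delta^{3/4}$ and $|\operatorname{Im}t|\le C\rho$, so that $e^{|\operatorname{Im}t|/h}\prec1$. By (C5) and the decay of $K$,
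\begin{equation}\label{kernel}
\begin{gathered}
|\psi_h(\varepsilon+t)|\prec1,\qquad
E\{\sup_t|\psi_h(\varepsilon+t)-\psi_\tau(\varepsilon)|^2\mid W\}\prec\delta^{3/4},\\
|\bar\psi(t)|+|\bar\psi'(t)-f|\prec h+|t| .
\end{gathered}
\end{equation}
There are also constants $t_h=O(h^2)$ and $\gamma=1+O(h)$ such that, for real $t$ near zero,
\begin{equation}\label{realkernel}
|\bar\psi(t)-\gamma f\,(t-t_h)|\lesssim\Delta+(t-t_h)^2 .
\end{equation}
In the general class take $t_h=0$ and $\gamma=1$. Indeed, $\bar\psi(t)=\tau-\int P(\varepsilon\le hx-t\mid W)K(x)\,dx$, which equals $ft+O(h^s+t^2)$ because $s\le\nu+1$. For independent errors, $\bar\psi$ is nonrandom and has a bounded second derivative near zero, with $\bar\psi(0)=O(h^2)$ and $\bar\psi'(0)=f+O(h)$. In that case take $t_h$ to be its zero near the origin, and $\gamma=\bar\psi'(t_h)/f$.

\emph{Pointwise bounds.} Let $m^h$ be $m$ with $t_h$ subtracted from $m_1$, and define $m^J\in\V_J^d$ by $g(b^0,m^J)=\Pi_Jg(b^0,m^h)$. By (C3) and Lemma \ref{sieve}, $\|m^J-m^h\|\lesssim J^{-r}$, and $\|m^J\|_{H^2}\le C_1/2$ if $C_1$ is large. Thus $\mathrm{pr}$ does not increase the distance to $m^J$.

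Consider $w\in\mathcal C$ with $y=\|w-m^J\|\prec\delta$. The starting value in Step 2(b) is of this kind. Put
\[
y'=y+J^{-r},\qquad t(b)=g(b^0,m)-g(b,w),\qquad t^*=g(b^0,m^h-w)=t(b^0)-t_h .
\]
The last equality uses $X_1\equiv1$. Lemma \ref{sieve} and (\ref{interp}) give
\begin{equation}\label{wbounds}
\|t^*\|_2\lesssim y',\qquad\|t^*\|_\infty\lesssim\min(\sqrt Jy',y'^{3/4}),\qquad\|\dot w-\dot m\|\lesssim\min(Jy',y'^{1/2}).
\end{equation}
Apply Lemma \ref{sieve}(ii) to $\ddot w$. For $|z|\le2\rho$ it gives $|\ddot w_l(U_l+z)|\prec\sqrt J$, and hence $|\dot w_l(U_l+z)|\le C$. For $b=b^0+a\in\mathcal B$ and $x=\|a\|_Z$, (\ref{index}) now yields
\begin{equation}\label{tbounds}
|t(b)-t(b^0)|\le Cx,\qquad|t(b)-t(b^0)+G(b^0,w)^Ta|\prec\delta^{1/2}x,\qquad|t(b)|\prec\delta^{3/4}.
\end{equation}
So (\ref{kernel}) applies at $t=t(b)$. For $v\in\V_J^d$ and unit $e$, the same reasoning gives
\begin{equation}\label{vbounds}
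\begin{gathered}
|g(b,v)|\prec v^\#,\qquad|g(b,v)-g(b^0,v)|\prec Jxv^\#,\\
|e^T\{\phi(b,w)-\phi(b^0,w)\}|\prec\delta^{-1/2}x\,\Xi_e ,
\end{gathered}
\end{equation}
where $\|\Xi_e\|_2\lesssim1$. Explicitly, write $A=(A_1,A_2)$ according to the two parts of $V$, and take $\Xi_e=\|A_1^Te\|_Z+(A_2^Te)^\#$. The factor $\delta^{-1/2}$ covers both $\sqrt J$ and $J_0$.

\emph{Step 2(a).} Let $\Omega=E\{fD_J(b^0)D_J(b^0)^T\}$, whose eigenvalues lie in $[c,C]$. For unit $v,v'$, apply Lemma \ref{device} to $\tilde fg(b,v)g(b,v')$, with $M\prec\tilde fv^\#v'^\#$ and $L\prec Jv^\#v'^\#$. It gives $|E\hat\Omega-\Omega|\prec\delta^{1/2}+J\eta\prec\delta^{1/4}$. Each entry has variance $O_\prec\{(J\delta^{-1/2}+J^3)/n\}$, and the sum over the $O(J^2)$ entries is $O_\prec(n^{-1/6})$. Hence $|\hat\Omega-\Omega|\le n^{-c}$ w.h.p.

\emph{Step 2(b).} For unit $v$, apply Lemma \ref{device} to $F=g(b,v)\psi_h\{Y-g(b,w)\}$. By (\ref{kernel}), (\ref{tbounds}) and (\ref{vbounds}), we may take $M\prec v^\#$ and $L\prec(1+J|t^*|)v^\#$. Then (\ref{cond}) and (\ref{wbounds}) give
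\[
\|L\|_2\prec1+J^{3/2}y,\qquad E(\|\bar b-b^0\|_ZL)\prec\eta(1+Jy')\prec\eta .
\]
By (\ref{realkernel}) and the definition of $m^J$,
\[
EF(O,b^0)=-\gamma v^T\Omega(w-m^J)+O(\Delta+\sqrt Jy'^2).
\]
Here $\sqrt Jy'^2\lesssim\Delta+O_\prec(\delta^{1/2}y)$. The updated value before projection therefore equals $m^J+\mathsf z+\mathsf r$, where $\mathsf z$ is conditionally centred and
\begin{equation}\label{wstep}
|\Cov\mathsf z|\prec(1+J^3y^2)/n,\qquad\|\mathsf r\|\le n^{-c}y+O_\prec(\eta+\Delta).
\end{equation}
By Markov's inequality, w.h.p.\ $\|\mathsf z\|\prec\sqrt{J/n}+J^2n^{-1/2}y$, and $J^2n^{-1/2}\prec n^{-1/6}$. Thus each update replaces $y$ by at most $n^{-c}y+O_\prec(\eta+\Delta+\sqrt{J/n})$. The requirement $y\prec\delta$ is preserved. For large fixed $T$, w.h.p.\ the last two iterates, and the last one before projection, all satisfy
\begin{equation}\label{yfinal}
y\prec\eta+\Delta+\sqrt{J/n}.
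\end{equation}

\emph{Step 2(c): variance.} Define $F$ by
\[
\phi(b,w)\psi_h\{Y-g(b,w)\}=\xi-f\phi^0G^T(b-b^0)+F(O,b),
\]
and let $\check b$ be the average of $\hat b_1,\dots,\hat b_{2q}$. The new rule minus $b^0$ equals
\begin{equation}\label{decomp}
\frac1{k'}\sum_i\xi_i1_\G+\Bigl\{I-\frac1{k'}\sum_if_i\phi_i^0G_i^T1_\G\Bigr\}(\check b-b^0)+\T[F1_\G].
\end{equation}
The two factors of the middle term are independent, and $E|\check b-b^0|^2\prec\delta^2$. So this term has mean $O(n^{-4})$ and covariance $O_\prec(\delta^2/n)$.

For unit $e$, (\ref{phi}) and (\ref{wbounds}) give $\|e^T\{\phi(b^0,w)-\phi^0\}\|_2\prec\delta^{1/2}$. By (\ref{kernel}) and (\ref{vbounds}), $e^TF$ then has an envelope with $\|M\|_2\prec\delta^{3/8}$. Next,
\begin{align*}
\bar F(b)-\bar F(b^0)={}&\{\phi(b,w)-\phi(b^0,w)\}\bar\psi\{t(b)\}\\
&+\{\phi(b^0,w)-\phi^0\}[\bar\psi\{t(b)\}-\bar\psi\{t(b^0)\}]\\
&+\phi^0[\bar\psi\{t(b)\}-\bar\psi\{t(b^0)\}+fG^Ta].
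\end{align*}
In direction $e$, up to factors $n^{C\kappa}$, the three terms are bounded by $x$ times
\[
\delta^{1/4}\Xi_e,\qquad|e^T\{\phi(b^0,w)-\phi^0\}|,\qquad
|e^T\phi^0|\Bigl\{\delta^{1/2}+\sum_l|\dot w_l-\dot m_l|(U_l)\Bigr\},
\]
respectively. So we may take $\|L\|_2\prec\delta^{1/4}$. Lemma \ref{device} and (\ref{decomp}) prove (\ref{newrule}).

\emph{Step 2(c): mean.} The same lemma and (\ref{realkernel}) give
\[
\bar b^+-b^0=\gamma E\{f\phi(b^0,w)t^*\}+O(\Delta+\sqrt Jy'^2)+O_\prec(\delta^{1/4}\eta).
\]
By (\ref{cond}) and (\ref{wbounds}), replacing $\phi(b^0,w)$ by $\phi(b^0,m)$ costs $O(Jy'^2)=O(Jy^2+\Delta)$. Now split
\[
t^*=g(b^0,m^h-m^J)-g(b^0,w-m^J).
\]
The first part lies in $\mathcal M$ and is orthogonal to the range of $\Pi_J$, which contains the entries of $D_{J_0}(b^0)$. Hence, by (\ref{proj}),
\[
\bigl|\langle e^T\phi(b^0,m),g(b^0,m^h-m^J)\rangle\bigr|
=\bigl|\langle(\Pi-\Pi_J)e^TA_1G,\,g(b^0,m^h-m^J)\rangle\bigr|\lesssim J^{-\mu-r}.
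\]
For the second part, put $\Gamma=-\gamma E\{f\phi(b^0,m)D_J(b^0)^T\}$. This matrix is determined before Step 2(b). Since $\phi^0$ is orthogonal to $\mathcal M$, (\ref{phi}) gives $|\Gamma|\prec\delta^{1/2}$. Also, (\ref{sizes}) and (\ref{yfinal}) give $Jy^2\le n^{-c}(\eta+\Delta)$. We have shown that
\begin{equation}\label{mean}
\bar b^+-b^0=\Gamma(w-m^J)+O(\Delta+n^{-c}\eta).
\end{equation}
As $(\delta J/n)^{1/2}\prec n^{-1/2}\prec\Delta$, this proves (\ref{contract}).

Finally, let $\eta\prec\Delta$. If $\Delta\ge\sqrt{J/n}$, then $|\Gamma(w-m^J)|\prec\delta^{1/2}\Delta$, and we are done. Otherwise (\ref{yfinal}) gives $y\prec\sqrt{J/n}$. By Lemma \ref{sieve}(i), the last iterate before projection is within $H^2$ distance $O(J^2y)=O_\prec(n^{-1/12})$ of $m^J$. So the last projection has no effect, and $w-m^J=\mathsf z+\mathsf r$. Now (\ref{wstep}) gives
\[
|\Gamma\mathsf r|\le n^{-c}\Delta,\qquad E\Gamma\mathsf z=0,\qquad|\Cov(\Gamma\mathsf z)|\prec\delta/n .
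\]
The two remaining claims follow from (\ref{mean}) and Chebyshev's inequality.
\end{proof}

\paragraph{Proof of Theorem \ref{upper}.}
By Lemma \ref{pilot}, rule $0$ satisfies the hypotheses of Lemma \ref{round}. In the first $T$ rounds, $b^\circ=\tilde b$ and $\rho=n^\kappa\delta$, so (C4) gives $P(\G^c)\le n^{-10}$. The hypotheses on the rule pass from one round to the next by (\ref{newrule}), (\ref{contract}) and $\Delta\prec\delta^2$. For large $T$, rule $T$ therefore has $\eta\prec\Delta$. The values of $\Delta$ in the two kinds of round differ by a factor $O_\prec(1)$.

Since $\xi$ is centred and sub-Gaussian, (\ref{newrule}) shows that the last centre satisfies $|b^\circ-b^0|\le C\sqrt{\bar p/n}$ w.h.p. Then
\[
P(\|b^\circ-b^0\|_Z>\kappa\Lambda\delta)\le C\exp(-c\kappa^2\Lambda^2\log n).
\]
So $P(\G^c)\le n^{-10}$ also in the last round, when $\Lambda$ is large. All of Lemma \ref{round} applies to that round.

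Averaging over the cyclic shifts turns the linear terms into the average of $\xi_i$ over all retained observations. The boundedly many discarded observations are negligible. In the last round $N=(\kappa/\Lambda)(n\log n/\bar p)^{1/2}$. As $s\ge2$, $\Delta$ is at most a constant multiple of the bound in (ii), also when $p<n^{1/2}$. This proves (ii). Statement (i) follows because $E|n^{-1}\sum\xi_i|^2\lesssim p/n$ and $\Delta=O(\sqrt{p/n})$. Under the condition in (iii), the bound in (ii) is $o(n^{-1/2})$. Lyapunov's theorem completes the proof. \hfill$\square$

\paragraph{Proof of Theorem \ref{lower}.}
Assume first that $p\ge n^{1/2}$. Put $p'=p-2$, and let $\theta$ be uniform on $\{\pm(c_1/n)^{1/2}\}^{p'}$ for a small constant $c_1$. Set
\[
\omega^2=\frac{64\,n\log n}{c_1p'},\qquad t=\omega^{-s}.
\]
We construct laws $P_\theta^\pm$ with $\beta_{12}=\pm t$ whose $n$-sample mixtures over $\theta$ have total variation distance $o(1)$.

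\emph{The design.} Let $S$ be uniform on $[0,1]$, let $V\sim N(0,I_{p'})$, and let $X_2,\dots,X_d$ be uniform signs, all independent. Let $\sigma$ be a further sign, specified below. Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ and compact support in $(0,1)$, such that $\chi_1=1$ on an interval and $\chi_2=1$ on the support of $\chi_1$. With $\beta_*=(1-t^2-|\theta|^2)^{1/2}$, which is the same for all $\theta$, put
\[
Z=\bigl(S/\beta_*,\ \chi_1(S)\sigma,\ \chi_2(S)V^T\bigr)^T,\qquad\beta_1=\dots=\beta_d=(\beta_*,\pm t,\theta^T)^T .
\]
Write $x=V^T\theta$ and $X_+=\sum_lX_l$. The common index is $U=S+\chi_2(S)x\pm t\chi_1(S)\sigma$. Let $\Phi$ and $\varphi$ be the distribution function and density of the normal law with variance one and $\tau$th quantile zero. We may reveal $(Y,X,S,\sigma,V)$ to the estimator.

\emph{Case $s=r+\mu$.} Take $a=\omega^{-r}$, $m_l(u)=u+a\cos(\omega u)$ for all $l$, and independent errors with law $\Phi$. Fix $k$, depending only on $\epsilon_0$, such that $a^{k+1}\le n^{-2}$. For small $z$, put
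\[
\mathsf c_\pm(\vartheta)=\cos(\vartheta\pm a\omega z)\pm z .
\]
Choose $\mathsf b_z(\vartheta)=\sum_{i=0}^k\alpha_i(z)\cos^i\vartheta$ so that
\begin{equation}\label{match}
\int_0^{2\pi}\bigl\{(1+\mathsf b_z)\mathsf c_+^j-(1-\mathsf b_z)\mathsf c_-^j\bigr\}\,d\vartheta=0,\qquad j=0,\dots,k .
\end{equation}
This is a linear system. At $z=0$ its right side vanishes, and its matrix $(2\int\cos^{i+j})$ is positive definite. So the $\alpha_i$ exist near zero, vanish at zero, and have derivatives bounded uniformly in $n$. Now take $z=\chi_1(S)\omega^{-\mu}$ and $\vartheta=\omega(S+x)$. Under $P_\theta^\pm$, give $\sigma$ the conditional probabilities $\{1\pm\sigma\mathsf b_z(\vartheta)\}/2$.

The two laws agree where $\chi_1(S)=0$. Elsewhere, with $y=Y-X_+S$, the difference between their conditional densities of $(Y,\sigma)$ is
\[
\tfrac\sigma2\bigl\{(1+\mathsf b_z)\varphi(y-X_+x-aX_+\mathsf c_+)-(1-\mathsf b_z)\varphi(y-X_+x-aX_+\mathsf c_-)\bigr\}.
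\]
Expand $\varphi$ to order $k$ in the shifts $aX_+\mathsf c_\pm$. The remainder has $L^1$ norm $O(n^{-2})$. By (\ref{match}), each coefficient is a trigonometric polynomial in $\vartheta$ with no constant term. Apart from the remainder, the difference is therefore a sum of boundedly many terms
\begin{equation}\label{osc}
\lambda\,e^{ij\omega x}H(y-X_+x),\qquad j\in\mathbb Z\setminus\{0\}.
\end{equation}
Here $|\lambda|\le C$, $H$ lies in a bounded set of Schwartz functions, and $\lambda,j,H$ do not depend on $(V,\theta)$.

\emph{Case $s=\nu+1<r+\mu$.} Take $m_l(u)=u$, and let $\sigma$ be an independent uniform sign. Put $z=\pm t\chi_1(S)\sigma X_+$. Let $\chi_3$ be smooth, compactly supported, and equal to one near zero. Give $Y-X_+\{S+\chi_2(S)x\}$ the conditional distribution function
\[
u\mapsto\Phi(u)+\chi_3(u)\{\Phi(u-z)-\Phi(u)\}\cos\{\omega(u-z)\}.
\]
It is increasing because $t\omega\to0$. At $u=z$ it has value $\tau$ and derivative $\varphi(0)$. Its derivatives up to order $\nu+1$ are bounded because $t\omega^{\nu+1}=1$. So (\ref{model}) and (C5) hold. The perturbation vanishes unless $\chi_1(S)X_+\ne0$. Hence the difference of the two densities is again a sum of terms (\ref{osc}), with $j=\pm X_+$.

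\emph{Membership in the class.} Condition $V$ on $|x|\le|\theta|\log n$. This changes each $n$-sample law by $o(1)$ in total variation. For fixed $(\sigma,V)$, the map $S\mapsto U$ is then a diffeomorphism of $[0,1]$ that is $o(1)$-close to the identity in every fixed $C^j$ norm.

Consider the joint density of $(U,\sigma,V)$ with respect to the product of Lebesgue measure, a uniform sign, and the conditioned Gaussian law. It equals $(1\pm\sigma\mathsf b_z)\,\partial S/\partial U$, with $\mathsf b_z=0$ in the second case. It is $1+o(1)$ uniformly. Its first $\mu$ derivatives in $U$ are bounded, since the coefficients of $\mathsf b_z$ and their derivatives in $S$ are $O(\omega^{-\mu})$. This gives (C1) and (C4). Since $f$ is constant, $E(XX^T)=I$ and $X$ is independent of $Z$, the functions in (C2) are
\[
\pi_l(u)=\dot m_l(u)E(Z^T\mathsf J_lv_l\mid U=u).
\]
Their first $\mu$ derivatives are bounded because $\mu\le r-1$. For $u$ in a slightly smaller interval than that on which $\chi_1=1$, we have $\Var(Z^T\mathsf J_lv_l\mid U=u)\ge c|v_l|^2$. Also $\dot m_l=1+o(1)$. So the left side of (C3) is at least $c|v|^2$, and the triangle inequality then shows that it is at least $c\|w\|^2$. Finally $|b^0|\to0$, which gives (C6).

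\emph{Comparison of the mixtures.} We return to the unconditioned laws, and change the observations from $P_\theta^-$ to $P_\theta^+$ one at a time. One change costs the expected total variation distance between $\int P_\theta^+\,d\varpi$ and $\int P_\theta^-\,d\varpi$, where $\varpi$ is the posterior of $\theta$ given the other $n-1$ observations. Let $\theta'$ be a new draw from $\varpi$. For real $\zeta$,
\begin{equation}\label{char}
E_V\Bigl|\int e^{i\zeta V^T\theta}\,d\varpi(\theta)\Bigr|^2=\iint e^{-\zeta^2|\theta-\theta'|^2/2}\,d\varpi(\theta)\,d\varpi(\theta').
\end{equation}
For $|y|\le n$, insert the Fourier representation of $H$ into (\ref{osc}). Frequencies of $H$ above $\omega/(2d)$ contribute less than any power of $n^{-1}$, since $\omega\ge n^{\epsilon_0/2}$. The others give frequencies of size at least $\omega/2$ in $x$. The region $|y|>n$ contributes $O(n^{-2})$ by the decay of $H$. By (\ref{char}) and Jensen's inequality, one change costs at most
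\begin{equation}\label{cost}
Cn\bigl\{Ee^{-\omega^2|\theta-\theta'|^2/8}\bigr\}^{1/2}+Cn^{-2}.
\end{equation}

Let $Q$ be the law under which $\sigma$ is an independent uniform sign and $Y-X_+S$ is independent with law $\Phi$. We claim that in both cases
\[
\int(dP_\theta^\pm/dQ)^2\,dQ\le1+C(|\theta|^2+\omega^{-2}).
\]
In the first case, the left side is at most $E_Q[(1+\mathsf b_z^2)\exp\{d^2(|x|+2a)^2\}]$. In the second, the density of $Y$ is a normal density, shifted by at most $d|x|$, times $1+O(\omega^{-1})$. Both give the claim.

For small $c_1$, the likelihood ratio of the $n-1$ observations with respect to $Q^{n-1}$ thus has second moment at most $e^{p'/16}$. If the data came from $Q$, then $\theta$ and $\theta'$ would be independent. By Hoeffding's inequality, they would differ in fewer than $p'/4$ coordinates with probability at most $e^{-p'/8}$. By the Cauchy--Schwarz inequality, the actual probability of this event is at most $e^{-p'/32}$. Outside it, $|\theta-\theta'|^2\ge c_1p'/n$. The expectation in (\ref{cost}) is therefore at most $n^{-8}+e^{-p'/32}$, and the $n$ changes together cost $o(1)$.

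\emph{Conclusion.} The two mixtures have $\beta_{12}=\pm t$ and total variation distance $o(1)$. So every estimator has an error of at least $t$ with probability at least $1/2-o(1)$ under some law in $\mathcal P$. Here $t\asymp\{p/(n\log n)\}^{s/2}$.

For the term $n^{-1/2}$, which dominates when $p<n^{1/2}$, use the same design with $\theta=0$, $m_l(u)=u$, a uniform sign $\sigma$, normal errors and $t=cn^{-1/2}$. The two $n$-sample laws have Kullback--Leibler divergence $O(c^2)$. Pinsker's inequality with small $c$ completes (i).

If $p$ is not $o(n^{1-1/s}\log n)$, then $\omega^{-s}\ge cn^{-1/2}$ along a subsequence. Suppose that an estimator had the stated normal limit along every sequence in $\mathcal P$. The limiting variances are bounded. So its estimate of $\beta_{12}$ would be positive with probability at least $1/2+c$ under one mixture, and at most $1/2-c$ under the other. This contradicts their closeness in total variation and proves (ii). The last assertion holds because the constructions for $s=r+\mu$ and for the term $n^{-1/2}$ each use a single function $m_l$ and the error law $\Phi$. \hfill$\square$

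\end{document}
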